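\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rn}{\R^n}
\newcommand{\E}{\mathrm E}
\newcommand{\Ej}{\mathrm E^{\mathrm j}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the strong density theorem in $SBD^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

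\begin{document}

\begin{abstract}
A short proof is given of Crismale's theorem that every $SBD^p$ function on a bounded Lipschitz set is a limit of piecewise smooth functions, with convergence in the $BD$ norm, of the strains in $L^p$, and of the jump sets in $\hn$ measure. The two sides of the jump are translated by a multiple of $h$ and then sampled on a lattice of mesh $h$. One truncated discrete energy controls the strain, the measure and amplitude of the new jump, and the cut-off error. Neither Korn--Poincar\'e inequalities for functions with small jump set nor reflections are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In linearised fracture mechanics a displacement $u\colon\Omega\subset\Rn\to\Rn$ is often modelled as a \emph{special function of bounded deformation} \cite{ACD}. Its symmetric gradient $\E u$ is then the sum of an elastic strain $e(u)$ and of a measure carried by the crack $J_u$, across which $u$ has a jump $[u]$. For $p>1$, the space
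\[
SBD^p(\Omega):=\{u\in SBD(\Omega)\colon e(u)\in L^p,\ \hn(J_u)<\infty\}
\]
is the domain of \emph{cohesive} energies such as
\begin{equation}\tag{C}\label{eq:C}
\int_\Omega|e(u)|^p\dd x+\hn(J_u)+\int_{J_u}\big|[u]\odot\nu_u\big|\dd\hn .
\end{equation}
To prove upper bounds in variational approximations of \eqref{eq:C}, as in \cite{FI}, one needs to know that piecewise smooth functions are dense in energy.

For the first two terms of \eqref{eq:C} this was shown by Chambolle \cite{Cha} when $p=2$ and $u\in L^2$. His result was extended to generalised $SBD$ functions by Iurlano \cite{Iur}, and to all $p>1$, with $u\in L^p$, by Conti, Focardi, and Iurlano \cite{CFI19}. Chambolle and Crismale \cite{CC19} removed the integrability assumption. The following theorem of Crismale \cite[Theorem~1.1]{Cri} also covers the third term. Its counterpart in $SBV^p$ is due to De Philippis, Fusco, and Pratelli \cite{DFP}.

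\begin{theorem}\label{thm:main}
Let $\Omega\subset\Rn$ be a bounded open set with Lipschitz boundary, let $1<p<\infty$, and let $u\in SBD^p(\Omega)$. There are functions $u_k\in SBV^p(\Omega;\Rn)\cap L^\infty(\Omega;\Rn)$ and compact sets $\Sigma_k\subset\ol\Omega$, each covered by finitely many closed connected pieces of $C^1$ hypersurfaces, such that
\begin{subequations}
\begin{gather}
J_{u_k}\subset\Sigma_k,\qquad \hn(\Sigma_k\sm J_{u_k})=0,\label{eq:main-a}\\
u_k\in C^\infty(\ol\Omega\sm\Sigma_k;\Rn)\cap W^{m,\infty}(\Omega\sm\Sigma_k;\Rn)\quad\text{for all }m\in\mathbb N,\label{eq:main-b}\\
\|u_k-u\|_{BD(\Omega)}+\|e(u_k)-e(u)\|_{L^p(\Omega)}+\hn(J_{u_k}\triangle J_u)\to0 .\label{eq:main-c}
\end{gather}
Furthermore, for suitable Borel sets $E_k\subset\Omega$,
\begin{equation}\label{eq:main-d}
\Ln(E_k)+\int_{\Omega\sm E_k}|u_k-u|^p\dd x\to0 .
\end{equation}
\end{subequations}
\end{theorem}

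In \cite{Cri} the set $\Sigma_k$ is simply denoted by $J_{u_k}$, which is then said to be closed. Formula \eqref{eq:main-a} spells out this customary identification up to $\hn$-null sets. It is needed in \cite{Cri} too: the approximations there jump across boundaries of cubes, whose vertices are in general not jump points in the pointwise sense.

The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. The main obstacle is that $u$ is not assumed to lie in $L^p$. A cut-off function $\varphi$ produces a strain $\nabla\varphi\odot u$ with no $L^p$ bound, and for this reason \cite{CC19,Cri} avoid partitions of unity. The proof in \cite{Cri} first builds a rough approximation from the Korn--Poincar\'e inequality of \cite{CCF} and from several estimates of \cite{CC19}. It then covers the jump by cubes, divides the cubes into thin columns, extends $u$ in each column by Nitsche's reflection \cite{Nit}, and estimates the jumps between neighbouring columns. Convergence of the strains is obtained through the compactness theorem of \cite{BCD}.

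The present proof uses none of these steps. From the theory of $BD$ it takes only the structure of $\E u$ and the extension by zero outside a Lipschitz set. We do use a partition of unity, but \emph{before} discretising, and only to glue translates of $u$ by vectors of length comparable to the mesh size $h$. The resulting strain error is $O(h|\log h|)$ in $L^1$. We then interpolate on a lattice, and cut out the cells where the discrete strain error exceeds $h^{-1/p}$. A cell with error $t$ costs at most a multiple of $h^nW_h(t)$, where
\begin{equation}\label{eq:W}
W_h(t):=t+\min\{t^p,h^{-1}\}\le 2h^{-1+1/p}\,t\qquad(t\ge0,\ 0<h<1).
\end{equation}
Here $t^p$ pays for the strain, $h^{-1}$ for the measure of the new jump, and $t$ for its amplitude. By \eqref{eq:W}, the total cost of the partition of unity is $O(h^{1/p}|\log h|)$, which vanishes for every $p$.

To our knowledge, this way of absorbing the cut-off error is new. The other ideas have the following sources. Averaging over shifted lattices, translating the two sides of the jump, and gluing by a partition of unity are the scheme of \cite{Cha}; see also \cite{Iur,CFI19}, and \cite{CFI23,CC25} for more recent lattice constructions. Truncated potentials go back to Blake and Zisserman \cite{BZ}, and were used for symmetric gradients in \cite{AFG}. The use of affine maps on the bad cells to control the amplitude is from \cite{Cri}. The final perturbation, which makes the jump set essentially closed, is modelled on \cite{DFP,Cri}.

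Section~\ref{sec:prelim} contains the notation and three elementary lemmas. The lattice approximation is constructed in Section~\ref{sec:aux}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\chi_D$ for the indicator function of a set $D$, and $a\odot b:=(a\otimes b+b\otimes a)/2$. Norms without a specified domain are taken on $\Rn$. The letter $C$ denotes constants that depend only on $n$ and $p$, and in Section~\ref{sec:main} also on $\Omega$. An \emph{$\ell$-graph in the direction $\nu\in\mathbb S^{n-1}$} is a set $\Gamma=\{x+g(x)\nu\colon x\in\nu^\perp\}$, with $g\colon\nu^\perp\to\R$ an $\ell$-Lipschitz function. Its two open sides are $\Gamma^\pm:=\{x\pm t\nu\colon x\in\Gamma,\ t>0\}$.

\medskip
\noindent{\bf Functions of bounded deformation.}
For $U\subset\Rn$ open, $BD(U)$ consists of those $v\in L^1(U;\Rn)$ for which $\E v:=(\mathrm Dv+\mathrm Dv^T)/2$ is a finite measure. Its norm is $\|v\|_{L^1(U)}+|\E v|(U)$. The jump set $J_v$ is a Borel set, covered up to an $\hn$-null set by countably many $C^1$ hypersurfaces \cite{ACD}. By localising, we may take these to be $1$-graphs of class $C^1$. One has $v\in SBD(U)$ when
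\[
\E v=e(v)\Ln+\Ej v,\qquad \Ej v:=[v]\odot\nu_v\,\hn\mres J_v .
\]
The spaces $SBV$ and $SBV^p$ are defined in the same way from the full gradient. For $v\in SBD(\Rn)$ we set
\[
\mu_v:=\hn\mres J_v+|\Ej v| .
\]
If $v,w\in SBD(\Rn)$ have compact support and $\varphi\in C^\infty(\Rn;[0,1])$, then
\begin{equation}\label{eq:rules}
\E(\varphi v)=\varphi\,\E v+\nabla\varphi\odot v\,\Ln,\qquad
\mu_{\varphi v}\le\mu_v\mres\supp\varphi,\qquad
\mu_{v+w}\le\mu_v+\mu_w .
\end{equation}

Let $\Omega$ be bounded and Lipschitz, with outer normal $\nu_\Omega$. The trace theorem (\cite{Tem}, \cite[Theorem~3.2]{Bab}) states that each $u\in BD(\Omega)$ has a trace $u_{\partial\Omega}\in L^1(\partial\Omega;\Rn)$, and that the extension of $u$ by zero has symmetric gradient $\E u\mres\Omega-u_{\partial\Omega}\odot\nu_\Omega\,\hn\mres\partial\Omega$. In particular, extension by zero maps $SBD^p(\Omega)$ into $SBD^p(\Rn)$.

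\medskip
The next three lemmas are forms of known facts: fractional differentiability (see e.g.\ \cite{GK}), slicing \cite{ACD}, and the trace inequality \cite{Tem,Bab}. We prove them directly.

\begin{lemma}\label{le:transl}
If $v\in BD(\Rn)$ has compact support, then $\|v(\cdot+\xi)-v\|_{L^1}=O\big(|\xi|\log(1/|\xi|)\big)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
Convolve the identity $\Delta v=2\operatorname{div}\E v-\nabla\operatorname{tr}\E v$ with the fundamental solution of the Laplacian. This writes each component of $v$ as a linear combination of convolutions of entries of $\E v$ with components of $\kappa(x):=x/|x|^n$. Let $\supp v\subset\{|x|<R\}$ and $|\xi|<R$. Then $v(\cdot+\xi)-v$ vanishes for $|x|\ge2R$, and so
\[
\|v(\cdot+\xi)-v\|_{L^1}\le C|\E v|(\Rn)\int_{\{|x|<3R\}}|\kappa(x+\xi)-\kappa(x)|\dd x .
\]
The region $|x|\le2|\xi|$ contributes at most $C|\xi|$ to the integral. Elsewhere the integrand is at most $C|\xi||x|^{-n}$.
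\end{proof}

\begin{lemma}\label{le:diff}
Let $v\in SBD(\Rn)$ and $\xi\in\Rn\sm\{0\}$. Let $B,B'$ be Borel sets with $B+t\xi\subset B'$ for all $t\in[0,1]$. Then the function
\[
r(x):=\big(v(x+\xi)-v(x)\big)\cdot\xi-\int_0^1e(v)(x+t\xi)\,\xi\cdot\xi\dd t
\]
satisfies
\[
\int_B|r|\dd x\le|\xi|^2|\Ej v|(B'),\qquad
\Ln(B\cap\{r\ne0\})\le C|\xi|\,\hn(J_v\cap B').
\]
\end{lemma}

\begin{proof}
Apply the fundamental theorem of calculus to the mollifications of $v$ and pass to the limit. For $\phi\in C_c(\Rn)$ this gives
\[
\int\phi\, r\dd x=\int_0^1\!\!\int\phi(x-t\xi)\dd(\Ej v\,\xi\cdot\xi)(x)\dd t .
\]
This is an identity between finite measures, so for every Borel set $D$
\[
\int_D|r|\dd x\le|\xi|^2\int_0^1|\Ej v|(D+t\xi)\dd t .
\]
The choice $D=B$ proves the first estimate. A set of diameter $\varrho\le|\xi|$, moved along a segment of length $|\xi|$, sweeps a volume at most $C|\xi|\varrho^{n-1}$. By the definition of $\hn$, the set $\{x-t\xi\colon x\in J_v\cap B',\ t\in[0,1]\}$ therefore lies in a Borel set $Z$ with $\Ln(Z)\le C|\xi|\hn(J_v\cap B')$. The choice $D=B\sm Z$ shows that $r=0$ a.e.\ in $B\sm Z$.
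\end{proof}

\begin{lemma}\label{le:graph}
If $v\in BD(\Rn)$ has compact support and $\Gamma$ is a $1$-graph, then $|\E v|(\Gamma)\le C|\E v|(\Rn\sm\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that the direction of $\Gamma$ is $e_n$. Let $\xi=(\xi',\xi_n)$ be a unit vector with $|\xi'|<\xi_n$. The orthogonal projection onto $\xi^\perp$ restricts to a homeomorphism from $\Gamma$ onto $\xi^\perp$. The measure $\lambda:=\E v\,\xi\cdot\xi$ is the derivative of the compactly supported function $v\cdot\xi$ in the direction $\xi$. Hence it annihilates smooth functions that are constant in that direction, and so it vanishes on Borel cylinders parallel to $\xi$. For Borel sets $D\subset\Gamma$ we get
\[
\lambda(D)=-\lambda\big((D+\R\xi)\sm\Gamma\big).
\]
Disjoint sets $D$ give disjoint cylinders, so $|\lambda|(\Gamma)\le|\lambda|(\Rn\sm\Gamma)\le|\E v|(\Rn\sm\Gamma)$. To conclude, sum over a fixed finite family of such vectors $\xi$ for which the matrices $\xi\otimes\xi$ span the symmetric matrices.
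\end{proof}

\section{An auxiliary approximation on lattices}\label{sec:aux}

Given $h\in(0,1)$ and $y\in[0,1)^n$, we call \emph{nodes} the points $z\in h(y+\Z^n)$, and \emph{cells} the cubes $Q_z:=z+[0,h]^n$. We put $\cN:=\{-1,0,1,2\}^n$. Functions with compact support are represented by everywhere defined Borel functions that vanish outside a bounded set.

\begin{theorem}\label{thm:aux}
Let $u\in SBD^p(\Rn)$ have compact support. To each $h$, $y$, and each compactly supported $v\colon\Rn\to\Rn$ one can associate a function
\begin{equation}\label{eq:T}
T_{h,y}v=f+\sum_{z\in\cB}\chi_{Q_z}(a_z-f),
\end{equation}
with $f\in C_c^\infty(\Rn;\Rn)$, $\cB$ a finite set of nodes, and $a_z$ affine, so that the following hold.

\smallskip
\noindent{\rm(i)} In the interior of any cell $Q_z$, the function $T_{h,y}v$ depends on $v$ only through its values on $z+h\cN$.

\smallskip
\noindent{\rm(ii)} Let $A\subset\Rn$ be compact and let $\eps,\tau>0$. Suppose that $v_h\in SBD(\Rn)$ have compact support, that $e(v_h)=F_h+G_h$, and that, as $h\to0$,
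\begin{subequations}
\begin{gather}
v_h\to u\ \text{ in }L^1,\qquad F_h\to e(u)\ \text{ in }L^1\text{ and in }L^p,\qquad \|G_h\|_{L^1}=o(h^{1-1/p}),\label{eq:hyp-a}\\
\mu_{v_h}\big(A+[-2h,2h]^n\big)\le\eps\quad\text{for small }h.\label{eq:hyp-b}
\end{gather}
\end{subequations}
Put $w:=T_{h,y}v_h$, and let $S$ be the union of the boundaries of those cells $Q_z$, $z\in\cB$, that meet $A$. Then for every small $h$ there is a set of $y\in[0,1)^n$, of measure at least $2/3$, for which
\begin{subequations}
\begin{gather}
\|w-u\|_{L^1(A)}\le\tau,\label{eq:aux-a}\\
\int_A|e(w)-e(u)|^p\dd x+\hn(S)+|\Ej w|(A)\le C\eps .\label{eq:aux-b}
\end{gather}
\end{subequations}
\end{theorem}

Note that, by \eqref{eq:T}, $w$ is smooth near every point of $A\sm S$.

\begin{proof}
We write $F:=e(u)$.

\medskip
\noindent{\bf The discrete strain.}
On the finite-dimensional space of maps $V\colon\cN\to\Rn$ consider the seminorm
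\[
\delta(V):=\sum_{i,i'\in\cN}\big|(V(i)-V(i'))\cdot(i-i')\big| .
\]
It vanishes exactly on the \emph{rigid} maps $i\mapsto b+Ri$, with $R$ skew-symmetric. Indeed, if $\delta(V)=0$ and $V(0)=0$, then $V(i)\cdot i=0$, and hence $V(i)\cdot i'=-V(i')\cdot i$, for all $i,i'$. Taking $i'=e_1,\dots,e_n$ shows that $V$ is linear and skew-symmetric. Let $P$ be the orthogonal projection onto the rigid maps, which we regard as defined on all of $\Rn$. By the equivalence of norms on $\ker P$,
\begin{equation}\label{eq:Korn}
\max_{\cN}|V-PV|\le C\delta(V).
\end{equation}
For $x\in\Rn$ we set
\[
V_x(i):=h^{-1}v(x+hi)-F(x)\,i,\qquad d(x):=\delta(V_x).
\]

\medskip
\noindent{\bf Bad nodes and the approximating function.}
Let $\psi$ be the convolution of $\prod_{l=1}^n(1-|x_l|)^+$ with an even nonnegative mollifier supported in $\{|x|\le1/2\}$. Then $0\le\psi\le1$ and $\psi\in C_c^\infty((-2,2)^n)$. Multilinear interpolation and even mollification both preserve affine functions, so
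\begin{equation}\label{eq:affine}
\sum_{i\in\Z^n}a(i)\psi(\cdot-i)=a\quad\text{for every affine }a .
\end{equation}
We define $w=T_{h,y}v$ by \eqref{eq:T}, where, with $z$ ranging over the nodes,
\begin{gather*}
f(x):=\sum_zv(z)\,\psi\Big(\frac{x-z}h\Big),\qquad
a_z(z+hs):=hF(z)s+h(PV_z)(s),\\
\cB:=\{z\colon d(z)^p>h^{-1}\}.
\end{gather*}
The set $\cB$ of \emph{bad} nodes is finite, because $d$ has compact support. Only the nodes in $z+h\cN$ contribute to $f$ near $Q_z$, and (i) follows.

\medskip
\noindent{\bf Estimates in a cell.}
We have $e(a_z)=F(z)$, and \eqref{eq:Korn} gives $|v-a_z|\le Ch\,d(z)$ on $z+h\cN$. By \eqref{eq:affine}, $f-a_z$ is given by the same formula as $f$, with $v-a_z$ in place of $v$. Therefore
\begin{equation}\label{eq:cell}
|f-a_z|+h|\nabla(f-a_z)|\le Ch\,d(z)\quad\text{in }Q_z .
\end{equation}
If $z\notin\cB$, then $w=f$ inside $Q_z$ and $d(z)^p\le W_h(d(z))$, with $W_h$ as in \eqref{eq:W}. If $z\in\cB$, then $w=a_z$ inside $Q_z$ and $W_h(d(z))=d(z)+h^{-1}$. In both cases \eqref{eq:cell} yields
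\begin{subequations}\label{eqs:cell}
\begin{gather}
\int_{Q_z}|w-u|\dd x\le Ch^{n+1}d(z)+\sum_{i\in\cN}\int_{Q_z}|v(z+hi)-u(x)|\dd x,\label{eq:cell-a}\\
\int_{Q_z}|e(w)-F(z)|^p\dd x+\chi_{\cB}(z)\int_{\partial Q_z}\big(1+|a_z-f|\big)\dd\hn\le Ch^nW_h(d(z)).\label{eq:cell-b}
\end{gather}
\end{subequations}

\medskip
\noindent{\bf The truncated energy.}
From now on $v=v_h$. The cell $Q_z$ meets $A$ exactly when $z$ belongs to $A_h:=A+[-h,0]^n$. We claim that
\begin{equation}\label{eq:key}
\limsup_{h\to0}\int_{A_h}W_h(d(x))\dd x\le C\eps .
\end{equation}
Fix $i\ne i'$ in $\cN$ and put $\xi:=i-i'$. Let $r$ be the function of Lemma~\ref{le:diff} for $v_h$ and the vector $h\xi$. For a.e.\ $x$, the term of $d(x)$ with indices $i,i'$ is at most $C(\alpha+\beta+\gamma)(x)$, where
\begin{gather*}
\alpha(x):=\int_0^1|F_h(x+hi'+th\xi)-F(x)|\dd t,\\
\beta(x):=\int_0^1|G_h(x+hi'+th\xi)|\dd t,\qquad
\gamma(x):=h^{-2}|r(x+hi')| .
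\end{gather*}
The function $W_h$ is increasing and $W_h(2t)\le2^pW_h(t)$, so $W_h(s+t)\le2^p(W_h(s)+W_h(t))$. We may thus treat each pair $i,i'$, and each of $\alpha,\beta,\gamma$, separately.

By \eqref{eq:hyp-a} and the continuity of translations, $\alpha\to0$ in $L^1$ and in $L^p$. Hence $\int W_h(\alpha)\dd x\to0$. By \eqref{eq:W} and \eqref{eq:hyp-a},
\[
\int W_h(\beta)\dd x\le2h^{-1+1/p}\|G_h\|_{L^1}\to0 .
\]
Finally, $A_h+hi'+th\xi\subset A+[-2h,2h]^n$ for $t\in[0,1]$. So Lemma~\ref{le:diff} and \eqref{eq:hyp-b} give
\[
\int_{A_h}W_h(\gamma)\dd x\le\int_{A_h}\gamma\dd x+h^{-1}\Ln(A_h\cap\{\gamma\ne0\})
\le C\mu_{v_h}\big(A+[-2h,2h]^n\big)\le C\eps .
\]
This proves \eqref{eq:key}.

\medskip
\noindent{\bf Choice of the lattice.}
By \eqref{eq:T}, $|\Ej w|\le\sum_{z\in\cB}|a_z-f|\,\hn\mres\partial Q_z$. Sum \eqref{eqs:cell} over the nodes in $A_h$. The left-hand sides of \eqref{eq:aux-a} and \eqref{eq:aux-b} are then bounded by $Ch^n\sum_z\Phi_1(z)$ and $Ch^n\sum_z\Phi_2(z)$, respectively, where
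\begin{align*}
\Phi_1(x)&:=h\,\chi_{A_h}(x)\,d(x)+\sum_{i\in\cN}\int_{[0,1]^n}|v_h(x+hi)-u(x+hs)|\dd s,\\
\Phi_2(x)&:=\chi_{A_h}(x)\,W_h(d(x))+\int_{[0,1]^n}|F(x+hs)-F(x)|^p\dd s .
\end{align*}
These functions do not depend on $y$. By \eqref{eq:key}, \eqref{eq:hyp-a}, and the continuity of translations, $\int\Phi_1\dd x\to0$ and $\limsup_{h\to0}\int\Phi_2\dd x\le C\eps$. Moreover,
\[
\int_{[0,1)^n}h^n\sum_{z\in h(y+\Z^n)}\Phi_l(z)\dd y=\int_{\Rn}\Phi_l\dd x,\qquad l=1,2 .
\]
By Markov's inequality, each of the two bounds $h^n\sum_z\Phi_l(z)\le6\int\Phi_l\dd x$ fails on a set of $y$ of measure at most $1/6$. This proves (ii).
\end{proof}

\section{Proof of the density theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend $u$ by zero, so that $u\in SBD^p(\Rn)$ and $\mu_u$ is a finite measure carried by $\ol\Omega$. The original jump set is now $J_u\cap\Omega$. Choose $\ell\ge1$ such that, near each boundary point, $\Omega$ coincides with the upper side of an $\ell$-graph. Fix $\eps\in(0,1)$.

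\medskip
\noindent{\bf The main part of $J_u$ and of $\partial\Omega$.}
By the rectifiability of $J_u$ and the inner regularity of $\mu_u$, there are pairwise disjoint compact sets $K_1,\dots,K_N$, with union $K$, such that
\begin{equation}\label{eq:K}
\mu_u(\Rn\sm K)<\eps,
\end{equation}
and each $K_j$ lies in an $\ell$-graph $\Gamma_j$, with direction $\nu_j$, of one of two kinds:
\begin{itemize}
\item for $j\le M$, $K_j\subset J_u\cap\Omega$, and $\Gamma_j$ is a $1$-graph of class $C^1$;
\item for $M<j\le N$, $K_j\subset\partial\Omega$, and $\Omega$ coincides with $\Gamma_j^+$ in a neighbourhood of $K_j$.
\end{itemize}
Let $U_j\supset K_j$ be a finite union of open balls centred in $K_j$. We take the radii so small that the sets $\ol U_j$ are pairwise disjoint, $\ol U_j\subset\Omega$ for $j\le M$, $\Omega\cap U_j=\Gamma_j^+\cap U_j$ for $j>M$, and
\begin{equation}\label{eq:Gamma}
\hn(\Gamma\sm K)<\eps,\qquad\text{where }\ \Gamma:=\bigcup_{j=1}^M(\Gamma_j\cap\ol U_j).
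\end{equation}
By avoiding countably many values of the radii, we also obtain $\hn(\Gamma_j\cap\partial U_j)=0$. We set
\[
U^\pm:=\bigcup_{j=1}^N(U_j\cap\Gamma_j^\pm),\qquad A^\pm:=\ol\Omega\sm U^\mp .
\]
For $1\le j\le N$ choose $\varphi_j,\zeta_j\in C_c^\infty(U_j;[0,1])$, with $\varphi_j=1$ near $K_j$ and $\zeta_j=1$ near $\supp\varphi_j$. Put $\varphi_0:=1-\sum_{j\ge1}\varphi_j$ and $\nu_0:=0$.

\medskip
\noindent{\bf Translation of the two sides.}
Let $L:=3\sqrt n\,(1+\ell)$ and
\[
v_h^\pm:=\sum_{j=0}^N\varphi_j\,u(\cdot\pm Lh\nu_j).
\]
We check that $v_h^\pm$ and $A^\pm$ satisfy the assumptions of Theorem~\ref{thm:aux}(ii), with $2\eps$ in place of $\eps$. Since $\sum_{j\ge0}\nabla\varphi_j=0$, we have $e(v_h^\pm)=F_h^\pm+G_h^\pm$, with
\[
F_h^\pm:=\sum_{j=0}^N\varphi_j\,e(u)(\cdot\pm Lh\nu_j),\qquad
G_h^\pm:=\sum_{j=1}^N\nabla\varphi_j\odot\big(u(\cdot\pm Lh\nu_j)-u\big).
\]
Lemma~\ref{le:transl} gives $\|G_h^\pm\|_{L^1}=O(h|\log h|)=o(h^{1-1/p})$. The rest of \eqref{eq:hyp-a} follows from the continuity of translations.

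To check \eqref{eq:hyp-b}, let $j\ge1$ and $x\in\supp\varphi_j\cap(A^++[-2h,2h]^n)$. The closed ball of centre $x$ and radius $2\sqrt n\,h$ meets $A^+$. For $h$ small, uniformly in $x$, both this ball and the point $x+Lh\nu_j$ lie in $U_j$. If that point belonged to $\Gamma_j$, the ball would lie in $\Gamma_j^-$, because $2\sqrt n\,(1+\ell)<L$. It would then lie in $U^-$, which is disjoint from $A^+$. Hence $x+Lh\nu_j\in U_j\sm\Gamma_j\subset U_j\sm K$. The same argument applies to the other sign, and $\supp\varphi_0$ does not meet $K$. By \eqref{eq:rules} and \eqref{eq:K},
\[
\mu_{v_h^\pm}\big(A^\pm+[-2h,2h]^n\big)\le\mu_u(\Rn\sm K)+\sum_{j=1}^N\mu_u(U_j\sm K)\le2\eps .
\]

\medskip
\noindent{\bf The approximating function.}
Apply Theorem~\ref{thm:aux} to both signs, with $\tau:=\eps/(1+\sum_j\|\nabla\zeta_j\|_{L^\infty})$. For small $h$, the two sets of admissible $y$ intersect in a set of measure at least $1/3$. We pick $y$ in this intersection so that the boundaries of the cells meet $\partial\Omega$ in an $\hn$-null set. This excludes only countably many values of each coordinate of $y$. Let $w^\pm:=T_{h,y}v_h^\pm$, let $S^\pm$ be the corresponding unions of cell boundaries, and let $S:=S^+\cup S^-$.

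Outside $\bigcup_{j\ge1}\supp\varphi_j$ we have $v_h^+=v_h^-$. By Theorem~\ref{thm:aux}(i), if $h$ is small, then $w^+=w^-$ a.e.\ in $U_j\cap\{\zeta_j<1\}$ for every $j$. We fix such an $h$ and define
\begin{equation}\label{eq:w}
w:=w^++\sum_{j=1}^M\chi_{\Gamma_j^-}\,\zeta_j\,(w^--w^+),\qquad
\Gamma':=\bigcup_{j=1}^M\big(\Gamma_j\cap\{\zeta_j=1\}\big).
\end{equation}
Note that $K\cap\Omega\subset\Gamma'\subset\Gamma$.

The set $D:=\ol\Omega\cap U^-=\bigcup_{j\le M}(U_j\cap\Gamma_j^-)$ is open, $D\subset A^-$, and $A^+=\ol\Omega\sm D$. In $D$ we have $w=w^-$. The sum in \eqref{eq:w} vanishes outside a compact subset of $D\cup\Gamma'$, so $w=w^+$ near every point of $A^+\sm\Gamma'$. Consequently $w$ is smooth near every point of $\ol\Omega\sm(\Gamma'\cup S)$, and \eqref{eq:aux-a}, \eqref{eq:aux-b} give
\begin{equation}\label{eq:est}
\|w-u\|_{L^1(\Omega)}\le2\tau,\qquad
\int_\Omega|e(w)-e(u)|^p\dd x+\hn(S)+|\Ej w|(\Omega\sm\Gamma')\le C\eps .
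\end{equation}

By \eqref{eq:T} and \eqref{eq:w}, $w$ is a finite sum of terms $\phi\chi_X$ with $\phi\in C_c^\infty(\Rn;\Rn)$. Here $X$ is $\Rn$, a cell, a set $\Gamma_j^-$, or the intersection of a cell with some $\Gamma_j^-$. Any such sum belongs to $SBV^p\cap L^\infty$, and each of its derivatives is bounded on the open set where the sum is smooth.

\medskip
\noindent{\bf The estimate in the $BD$ norm.}
By \eqref{eq:est}, H\"older's inequality, and \eqref{eq:K},
\[
|\E(w-u)|(\Omega\sm\Gamma')\le\|e(w)-e(u)\|_{L^1(\Omega)}+|\Ej w|(\Omega\sm\Gamma')+\mu_u(\Rn\sm K)\le C\eps^{1/p}.
\]
For $j\le M$, Lemma~\ref{le:graph}, applied to $\zeta_j(w-u)$ and $\Gamma_j$, gives together with \eqref{eq:rules}
\[
|\E(w-u)|(U_j\cap\Gamma')\le C|\E(w-u)|(U_j\sm\Gamma')+C\|\nabla\zeta_j\|_{L^\infty}\|w-u\|_{L^1(U_j)} .
\]
These sets $U_j$ are disjoint subsets of $\Omega$. Summing over $j$ and recalling the choice of $\tau$, we obtain
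\begin{equation}\label{eq:BD}
\|w-u\|_{BD(\Omega)}+\|e(w)-e(u)\|_{L^p(\Omega)}\le C\eps^{1/p}.
\end{equation}

\medskip
\noindent{\bf The jump set.}
The set $\Sigma:=\Gamma\cup(S\cap\ol\Omega)$ is compact. It is covered by finitely many faces of cells and $C^1$ graphs over closed balls. By \eqref{eq:K}, \eqref{eq:Gamma}, and \eqref{eq:est},
\begin{equation}\label{eq:Sigma}
\hn\big(\Sigma\triangle(J_u\cap\Omega)\big)\le\hn(\Gamma\sm K)+\hn(S)+\mu_u(\Rn\sm K)\le C\eps .
\end{equation}
It remains to make the function jump at almost every point of $\Sigma$. Let $Q^1,\dots,Q^q$ be the distinct cells whose boundaries make up $S$. Take $\eta_j\in C_c^\infty(\Rn;[0,1])$ positive exactly on $U_j$, and set
\[
g:=\sum_{j=1}^M\eta_j\chi_{\Gamma_j^-}+\sum_{l=1}^q2l\,\chi_{Q^l}.
\]
This function is smooth outside $\Gamma\cup S$. At $\hn$-a.e.\ point of $S$ the second sum jumps by at least $2$, and the first by at most $1$. At $\hn$-a.e.\ point of $\Gamma\sm S$ the jump has size $\eta_j>0$ for some $j$, since $\hn(\Gamma_j\cap\partial U_j)=0$. Thus $\hn(\Sigma\sm J_g)=0$.

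Orient $J_w$ and $J_g$ consistently, and put $[w]=0$ outside $J_w$. The sets
\[
\{x\in J_g\colon [w](x)+s[g](x)e_1=0\},\qquad s\in\R,
\]
are pairwise disjoint, so all but countably many of them are $\hn$-null. Choose $s$ outside these exceptional values, and so small that \eqref{eq:BD} still holds, with a larger $C$, for
\[
u_\eps:=(w+s\,g\,e_1)|_\Omega .
\]
The function $w+sge_1$ is again a finite sum of terms $\phi\chi_X$ as above, and it is smooth near every point of $\ol\Omega\sm\Sigma$. Also, $\hn(\Sigma\cap\partial\Omega)=0$ by the choice of $y$. Hence $u_\eps\in SBV^p(\Omega;\Rn)\cap L^\infty(\Omega;\Rn)$, and $u_\eps$ and $\Sigma$ satisfy \eqref{eq:main-a} and \eqref{eq:main-b}.

Let $u_k$ and $\Sigma_k$ correspond to $\eps=1/(k+1)$. Then \eqref{eq:main-c} follows from \eqref{eq:BD} and \eqref{eq:Sigma}. Finally, for $E_k:=\{x\in\Omega\colon|u_k(x)-u(x)|>1\}$, the left-hand side of \eqref{eq:main-d} is at most $\|u_k-u\|_{L^1(\Omega)}$, which tends to $0$.
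\end{proof}

\begin{remark}
The argument also gives \cite[Theorem~1.3]{Cri}, in which $\hn(J_u)$ may be infinite and the last term of \eqref{eq:main-c} is omitted. Replace $\mu_v$ by $|\Ej v|$, and replace the threshold $h^{-1}$ by $1$ in the definitions of $\cB$ and $W_h$. Then $W_h(t)\le2t$, so \eqref{eq:key} needs only the first estimate of Lemma~\ref{le:diff}. Drop the summand $1$ in \eqref{eq:cell-b}, the bounds on $\hn(S)$, and \eqref{eq:Sigma}. The other steps are unchanged.
\end{remark}

\end{document}
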